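\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\gl}{{\mathfrak{gl}}}

\begin{document}

\title{Bockstein Closed Group Extensions and Euler's Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Q:W\to V$ be the squaring map of a central extension
$0\to V\to G\to W\to 0$ of elementary abelian $2$-groups, and let $q$
be the extension class. Pakianathan and Yal\c{c}\i n characterized the
Bockstein closed extensions by an identity relating $Q$ to a bilinear
map $P:V\times W\to V$.

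We give a short proof of their theorem. The identity is the derivative
of the equation $\beta(q)=Lq$, and by Euler's identity a cubic form in
characteristic $2$ is determined by its derivatives. The same
derivative also factors the components of a diagonalizable extension
class, which shortens the proof of their characterization of
diagonalizable extensions.
\end{abstract}

\section{Introduction}
\label{sect:intro}

A central extension
$$E:0\to V\to G\to W\to 0$$
of finite elementary abelian $2$-groups is determined by the quadratic
map $Q:W\to V$ obtained by squaring in $G$. The components of its
extension class $q\in H^2(W,V)$ generate an ideal $I(Q)$ in
$H^*(W,\FF_2)$. One calls $E$ and $Q$ Bockstein closed when the
Bockstein operator $\beta$ preserves this ideal. Under further
hypotheses, this condition makes it possible to compute the cohomology
of $G$ (see \cite{PY2}, and \cite{BP} for odd primes).

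Pakianathan and Yal\c{c}\i n showed that the condition can be read off
from $Q$ without any reference to cohomology:

\begin{thm}[{\cite[Theorem 1.1]{PY}}]
\label{thm:main}
A quadratic map $Q:W\to V$ with associated bilinear map $B$ is
Bockstein closed if and only if some bilinear map $P:V\times W\to V$
satisfies
\begin{equation}
\label{eqn:P}
P(Q(x),y)=B(x,y)+P(B(x,y),x)\qquad\text{for all }x,y\in W.
\end{equation}
\end{thm}

The purpose of this paper is to give a simpler proof of this theorem.
The only earlier proof we know is the original one; the sequel
\cite{PY2} quotes the result from \cite{PY}. That proof begins, as ours
does, by writing the condition as $\beta(q)=Lq$ with
$L\in H^1(W,\End(V))$, and by setting $P(v,w)=L(w)v$. It then expands
both sides in monomials, which gives two families of equations on basis
vectors \cite[Lemma 3.7]{PY}. A separate calculation derives a
Jacobi-type identity from (\ref{eqn:P}) to account for the second
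family \cite[Lemma 3.8]{PY}. Finally one passes from basis vectors to
arbitrary vectors.

We replace these three steps with the product rule. If the cubic form
$\beta(q)+Lq$ is differentiated in the direction $y$ and evaluated at
$x$, the result is the sum of the three terms in (\ref{eqn:P}). Since
$3$ is odd, no information is lost in doing so.

The tools are classical. Steenrod squares are treated as differential
operators in Wood's survey \cite{Wood}. The directional derivatives
used here are the mod $2$ form of the slant product, or inverse
transgression, which Adem, Ruan and Zhang \cite{ARZ} compute for
elementary abelian $2$-groups. Our contribution is to recognize
(\ref{eqn:P}) as such a derivative.

Section~\ref{sect:prelim} fixes notation, and
Theorem~\ref{thm:main} is proved in Section~\ref{sect:closed}. The
remaining sections, which are not needed for that proof, treat the
other two theorems in the introduction of \cite{PY}. In
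Section~\ref{sect:lifting} we prove the lifting theorem
\cite[Theorem 1.2]{PY}. The argument there is a condensed form of the
original, and we claim no novelty for it. In Section~\ref{sect:diag} we
use the derivative again to shorten the proof of the diagonalizability
theorem \cite[Theorem 1.3]{PY}. No result of \cite{PY} is assumed.

\section{Preliminaries and Definitions}
\label{sect:prelim}

Throughout, $V$ and $W$ are finite dimensional $\FF_2$-vector spaces. A
map $Q:W\to V$ is {\bf quadratic} if
$$B(x,y)=Q(x+y)+Q(x)+Q(y)$$
is bilinear. Let $w_1,\dots,w_m$ be a basis of $W$, with dual basis
$t_1,\dots,t_m$. We use the standard facts that
$$S=H^*(W,\FF_2)=\FF_2[t_1,\dots,t_m],$$
and that $\beta$ is the derivation of $S$ with $\beta(u)=u^2$ for every
linear form $u$ (see \cite{AM}).

For a finite dimensional $\FF_2$-vector space $U$ with trivial action,
$H^d(W,U)=S^d\otimes U$ is the space of $U$-valued forms of degree $d$.
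Operators on $S$ act on these forms componentwise. A form $f$ has a
value $f(x)\in U$ at each $x\in W$. We need the following observation:
\begin{equation}
\label{eqn:values}
\text{a form of degree $2$ which vanishes at every point of $W$ is zero.}
\end{equation}
Indeed, the value at $w_i$ is the coefficient of $t_i^2$. Once these
coefficients vanish, the value at $w_i+w_j$, for $i<j$, is the
coefficient of $t_it_j$.

It follows that each quadratic map $Q$ is the evaluation of exactly one
form $q\in S^2\otimes V$, namely
$$q=\sum_i Q(w_i)\,t_i^2+\sum_{i<j}B(w_i,w_j)\,t_it_j .$$
If $Q$ is the squaring map of a central extension $E$, this form is the
extension class. To see this, restrict to $\langle x\rangle$ for
$x\ne0$, where the cohomology ring is $\FF_2[t]$. A class
$f\in H^2(W,V)$ restricts to $f(x)t^2$. The restricted extension has a
normalized factor set whose value at $(x,x)$ is the square of a lift of
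$x$, so its class is $Q(x)t^2$. Thus the extension class takes the
value $Q(x)$ at every $x$.

\begin{defn}
Let $q_1,\dots,q_n$ be the components of $q$ in a basis of $V$, and let
$I(Q)$ be the ideal of $S$ that they generate. We call $Q$
{\bf Bockstein closed} if $\beta(I(Q))\subseteq I(Q)$. A
{\bf binding operator} for $Q$ is an element
$$L\in S^1\otimes\End(V)=\Hom(W,\End(V))$$
with $\beta(q)=Lq$. Here $Lq$ is the product of a matrix of linear
forms with a column of quadratic forms.
\end{defn}

Since $\beta$ is a derivation, it preserves $I(Q)$ exactly when each
$\beta(q_k)$ lies in $I(Q)$. The degree $3$ part of $I(Q)$ is
$\sum_k S^1q_k$. So $Q$ is Bockstein closed if and only if it has a
binding operator.

\section{Bockstein Closed Extensions}
\label{sect:closed}

For $y\in W$, let
$$\partial_y=\sum_i t_i(y)\,\frac{\partial}{\partial t_i}.$$
This is the derivation of $S$ with $\partial_yu=u(y)$ for every linear
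form $u$. Unlike a quadratic form, a nonzero cubic form can vanish at
every point of $W$, as $t_1^2t_2+t_1t_2^2$ does. Its derivatives,
however, detect it.

\begin{lem}
\label{lem:cubic}
If $f\in S^3\otimes V$ and $(\partial_yf)(x)=0$ for all $x,y\in W$,
then $f=0$.
\end{lem}

\begin{proof}
Each $\partial f/\partial t_i=\partial_{w_i}f$ has degree $2$, so it is
zero by (\ref{eqn:values}). Euler's identity now gives
$f=3f=\sum_i t_i\,\partial f/\partial t_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For linear forms $u$ and $v$ we have
\begin{equation}
\label{eqn:uv}
\begin{split}
\partial_y(uv)&=v(y)\,u+u(y)\,v,\\
\partial_y\beta(uv)&=\partial_y(u^2v+uv^2)=v(y)\,u^2+u(y)\,v^2.
\end{split}
\end{equation}
At $x\in W$ both take the value $u(x)v(y)+u(y)v(x)$, which is the
bilinear form associated to $uv$. Every component of $q$ is a sum of
such products, so
$$(\partial_yq)(x)=(\partial_y\beta(q))(x)=B(x,y).$$

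The formula $P(v,w)=L(w)v$ matches the bilinear maps
$P:V\times W\to V$ with the elements $L\in S^1\otimes\End(V)$. By the
product rule, $\partial_y(Lq)=L(y)\,q+L\,\partial_yq$. Hence
$$\bigl(\partial_y(\beta(q)+Lq)\bigr)(x)
=B(x,y)+P(Q(x),y)+P(B(x,y),x).$$
By Lemma~\ref{lem:cubic}, the right side vanishes for all $x,y$ if and
only if $\beta(q)=Lq$. So the solutions $P$ of (\ref{eqn:P}) correspond
exactly to the binding operators for $Q$, and the theorem follows.
\end{proof}

The basic family of examples follows as in \cite[Corollary 3.9]{PY}.

\begin{cor}
Let $W\subseteq\gl_n(\FF_2)$ be a subspace closed under squaring. The
map $Q:W\to W$ given by $Q(A)=A+A^2$ is Bockstein closed.
\end{cor}

\begin{proof}
Here $B$ is the commutator bracket, and $[A^2,C]=[[A,C],A]$ in
characteristic $2$. So $P=B$ satisfies (\ref{eqn:P}).
\end{proof}

\section{Lifting Modules and Binding Operators}
\label{sect:lifting}

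Let $E$ be the central extension with class $q$, and let $M$ be a
$\ZZ[W]$-module with an identification of $M/2M$ with the trivial
module $V$. We say that $E$ {\bf lifts with kernel $M$} if there is an
extension $0\to M\to\widetilde G\to W\to0$, inducing the given action,
whose quotient by $2M$ is equivalent to $E$. By the classification of
extensions \cite[Section IV.3]{Brown}, this means that $q$ is in the
image of $H^2(W,M)\to H^2(W,V)$. An $R[W]$-{\bf lattice} is an
$R[W]$-module which is free of finite rank over $R$.

Fix a free $\ZZ/4$-module $M$ with $M/2M=V$. Multiplication by $2$
identifies $V$ with $2M$. For $A\in\End(V)$, write $2A$ for the
composite $M\to V\stackrel{A}{\to}V\cong 2M$. The automorphisms of $M$
which are trivial on $V$ are the maps $1+2A$, and
$$(1+2A)(1+2A')=1+2(A+A').$$
So the $W$-actions on $M$ which are trivial on $V$ are exactly the
actions $\rho(w)=1+2L(w)$ with $L\in\Hom(W,\End(V))$. We denote the
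resulting lattice by $M_L$. In the notation of \cite{PY},
$\rho=\exp^*(L)$ and $L=\log^*(\rho)$.

\begin{thm}[{\cite[Theorem 1.2]{PY}}]
\label{thm:lifting}
The extension $E$ lifts with kernel $M_L$ if and only if $L$ is a
binding operator.
\end{thm}

\begin{proof}
By exactness, $E$ lifts if and only if $\delta_L(q)=0$, where
$\delta_L$ is the connecting homomorphism of $0\to V\to M_L\to V\to0$.
For $L=0$ this homomorphism is $\beta$. Represent $q$ by a cocycle $f$,
and lift its values to get a cochain $\tilde f$ with values in $M$. The
action enters only the first term of the bar coboundary $d_L$ of $M_L$,
so
$$(d_L\tilde f)(x,y,z)=(d_0\tilde f)(x,y,z)+2L(x)f(y,z).$$
The cochain $(x,y,z)\mapsto L(x)f(y,z)$ represents the cup product
$Lq$. Therefore $\delta_L(q)=\beta(q)+Lq$.
\end{proof}

\section{Diagonalizable Extensions}
\label{sect:diag}

We call $L\in\Hom(W,\End(V))$ {\bf diagonalizable} if one basis of $V$
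makes every $L(w)$ diagonal. The next lemma is a form of
\cite[Lemma 5.3]{PY}, whose argument is credited there to Rusin.

\begin{lem}
\label{lem:diag}
Each of the following conditions is equivalent to the diagonalizability
of $L$: \\
(a) $L(w)^2=L(w)$ for all $w\in W$. \\
(b) $\beta(L)+L^2=0$.
\end{lem}

\begin{proof}
The form $\beta(L)+L^2$ has degree $2$ and takes the value
$L(w)+L(w)^2$ at $w$, so (a) and (b) are equivalent by
(\ref{eqn:values}). Diagonal matrices over $\FF_2$ are idempotent.
Conversely, if (a) holds, expanding $L(w+w')^2$ shows that $L(w)$ and
$L(w')$ commute, and commuting idempotents are simultaneously
diagonalizable.
\end{proof}

Together with this lemma, the following is \cite[Theorem 1.3]{PY}.

\begin{thm}
\label{thm:diag}
For a central extension $E$ with class $q\in H^2(W,V)$, these
conditions are equivalent: \\
(i) In some basis of $V$, $\beta(q_i)=\ell_iq_i$ for all $i$, with
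$\ell_i$ linear. \\
(ii) In some basis of $V$, $q_i=u_iv_i$ for all $i$, with $u_i,v_i$
linear. \\
(iii) Some binding operator is diagonalizable. \\
(iv) $E$ lifts with kernel a direct sum of rank one
$\ZZ/4[W]$-lattices. \\
(v) $E$ lifts with kernel a $\ZZ/8[W]$-lattice. \\
(vi) $E$ lifts with kernel a $\ZZ[W]$-lattice.
\end{thm}

\begin{proof}
$(i)\Rightarrow(ii)$. Let $p\in S^2$ satisfy $\beta(p)=\ell p$. By
(\ref{eqn:uv}) and additivity, $\partial_y\beta(p)=(\partial_yp)^2$. So
differentiating $\beta(p)=\ell p$ gives
$$\ell(y)\,p=(\partial_yp)(\partial_yp+\ell).$$
If $\ell\neq0$, any $y$ with $\ell(y)=1$ gives a factorization of $p$.
If $\ell=0$, then every $\partial_yp$ is zero. In that case $p$ has no
mixed terms, so it is the square of a linear form.

$(ii)\Rightarrow(vi)$. For a linear form $u$, let $\ZZ_u$ denote $\ZZ$
with $w$ acting by $(-1)^{u(w)}$. The function
$c_u(w)=\frac12\bigl(1-(-1)^{u(w)}\bigr)$ is the standard $1$-cocycle
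with values in $\ZZ_u$, and it reduces to $u$ modulo $2$. Hence
$[c_u]\cup[c_v]\in H^2(W,\ZZ_{u+v})$ reduces to $uv$. So $E$ lifts with
kernel $\bigoplus_i\ZZ_{u_i+v_i}$.

$(vi)\Rightarrow(v)$. Reduce the kernel modulo $8$.

$(v)\Rightarrow(iii)$. Let $N$ be the kernel, and write $N/4N=M_L$. By
Theorem~\ref{thm:lifting}, $L$ is a binding operator. An element $w$
acts on $N$ as $1+2A$, where $A\in\End(N)$ reduces to $L(w)$ modulo
$2$. Since $w$ has order at most $2$, we have
$1=(1+2A)^2=1+4(A+A^2)$. Thus $L(w)^2=L(w)$, and Lemma~\ref{lem:diag}
applies.

$(iii)\Rightarrow(i)$. Write $\beta(q)=Lq$ in a basis in which $L$ is
diagonal.

$(iii)\Leftrightarrow(iv)$. The operators $1+2L(w)$ are diagonal in a
basis of $M_L$ exactly when the operators $L(w)$ are diagonal in the
reduction of that basis modulo $2$. Every basis of $V$ is such a
reduction. Now apply Theorem~\ref{thm:lifting}.
\end{proof}

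\begin{rem}
In \cite{PY}, the implication $(i)\Rightarrow(ii)$ is proved by
restricting to a hyperplane and using the acyclicity of $\beta$, and
the integral lifting is built case by case from abelian and dihedral
groups. The derivative and the cup product replace those two arguments.
The other implications follow \cite{PY}.
\end{rem}

\end{document}
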